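# A characterization of the Weyl matrix of the matrix Sturm–Liouville operator on the half-line without a posteriori conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the Weyl matrices of non-self-adjoint matrix Sturm–Liouville operators on the half-line. The known criterion for integrable potentials requires one to reconstruct the potential and then check that it is integrable. We replace this requirement by a factorization of the Weyl matrix in a Wiener algebra and a condition in an arbitrarily small neighborhood of zero. For potentials with a finite first moment, we obtain a criterion that involves no model problem. Eigenvalues and spectral singularities are not restricted. In the self-adjoint case, we characterize the spectral measures of operators with integrable potentials.

## 1. Introduction and main results

A characterization theorem for an inverse spectral problem describes the data that correspond to potentials of a given class. On the half-line, the data must both produce a potential on every finite interval and force it to decay. For scalar operators, the first question goes back to I.M. Gelfand and B.M. Levitan [10] and V.A. Marchenko [15]. The second is well understood for real potentials with a finite first moment [15] and for real square integrable potentials [12]. V.A. Yurko's results on complex integrable potentials are presented in [8].

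For self-adjoint matrix potentials with a finite first moment, the scattering data were characterized by Z.S. Agranovich and V.A. Marchenko [1] and, for general boundary conditions, by T. Aktosun and R. Weder [2]. G. Freiling and V.A. Yurko [9] recovered non-self-adjoint integrable matrix potentials from the Weyl matrix. X.-C. Xu and Y.-J. Pan [20] extended this to other boundary conditions.

The closest earlier work is that of N. Bondarenko [5]. By Theorem 2 of that paper, a function with the natural analytic properties and asymptotics is a Weyl matrix if and only if:

- (a) its jump across the positive half-line is close at infinity to that of a model problem;
- (b) the main equation of the inverse problem is uniquely solvable for every $x\ge0$;
- (c) the correction to the model potential, computed from the solution of that equation, is integrable.

Condition (c) is a posteriori, since it is the required property of the potential itself. It is also present in the self-adjoint theorem of [5].

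We mention some related results. V.E. Lyantse [14] studied non-self-adjoint inverse scattering for exponentially decaying potentials. X. Zhou [21], and P. Deift and X. Zhou [7], treated arbitrary spectral singularities on the line for rapidly decaying coefficients, using auxiliary data. A. Pushnitski and F. Štampach [18] computed a different kind of spectral data for complex integrable potentials. The principle that summable coefficients correspond to data in a Wiener algebra is due to G. Baxter [3]; see [16] for a recent $SU(2)$ version.

We now state the problem. Let $L=L(Q,h)$ be the boundary value problem

$$\ell Y:=-Y''+Q(x)Y=\lambda Y,\quad x>0,\tag{1}$$

$$U(Y):=Y'(0)-hY(0)=0,\tag{2}$$

where $Q$ is a complex $m\times m$ matrix function with entries in $L(0,\infty)$ and $h\in\mathbb C^{m\times m}$. Put $\lambda=\rho^2$ and $\Omega=\{\rho:\operatorname{Im}\rho\ge0,\ \rho\ne0\}$. The *Weyl solution* $\Phi(x,\lambda)$ is the matrix solution of (1) with $U(\Phi)=I$ and $\Phi=O(e^{i\rho x})$ as $x\to\infty$. The *Weyl matrix* is $M(\lambda)=\Phi(0,\lambda)$.

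**Inverse Problem 1.** Given a matrix function $M(\lambda)$, decide whether it is the Weyl matrix of a problem $L(Q,h)$.

Our main results are as follows.

- Theorem 1 is a criterion for the whole class of integrable potentials without conditions (a) and (c). A model problem is used only in an arbitrarily small neighborhood of $\lambda=0$. The solvability condition holds automatically for large $x$ (Corollary 1).
- Theorem 2 is a criterion for non-self-adjoint potentials with a finite first moment. It involves neither a model problem nor an a posteriori condition.
- Theorem 3 characterizes the spectral measures of self-adjoint problems with integrable potentials. It needs no solvability condition and allows infinitely many eigenvalues.

For potentials that are merely integrable, we do not describe the admissible behavior at $\lambda=0$ explicitly. Theorems 1 and 3 reduce the question of integrability to that one point.

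*Section 2* introduces the factorization and contains auxiliary lemmas. Theorems 1 and 2 are proved in *Section 3*, and the self-adjoint case is studied in *Section 4*. In *Section 5* we consider perturbations of the discrete spectrum and show that the solvability condition and the condition at zero cannot be omitted.

## 2. Preliminaries

We write $\tau$ for the imaginary part of the spectral variable in use ($\rho$ or $z$), $\dagger$ for the conjugate transpose, and $d^2z$ for area measure. For $p=0,1$, the space $\mathcal L_p(x,\infty)$ has the norm $\int_x^\infty(1+t)^p\|q(t)\|\,dt$. A tilde marks objects related to a model problem $\tilde L$. A star marks objects related to

$$\ell^*Z:=-Z''+ZQ=\lambda Z,\qquad U^*(Z):=Z'(0)-Z(0)h.$$

Put $\langle Z,Y\rangle=Z'Y-ZY'$. At $x=0$ this equals $U^*(Z)Y(0)-Z(0)U(Y)$.

Let $\varphi,S$ be the solutions of (1) with $\varphi(0)=U(S)=I$ and $U(\varphi)=S(0)=0$. Let $e(x,\rho)\sim e^{i\rho x}I$ be the Jost solution, and put $u(\rho)=U(e)$. We use the standard asymptotics of these solutions and the following relations (see [5, Section 2]), of which the last holds for real $\rho\ne0$:

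$$\Phi=S+\varphi M,\qquad M=e(0,\rho)u(\rho)^{-1}=u^*(\rho)^{-1}e^*(0,\rho),\qquad\langle e^*(x,-\rho),e(x,\rho)\rangle=-2i\rho I.\tag{3}$$

Suppose that $\ell y=z^2y$, $\tilde\ell^*\tilde y^*=z^2\tilde y^*$ and $\tilde\ell\tilde y=\lambda\tilde y$. Put $D=\langle\tilde y^*,\tilde y\rangle/(z^2-\lambda)$. Then $D'=-\tilde y^*\tilde y$, and for every constant matrix $A$ direct differentiation gives

$$(\ell-\lambda)(yAD)=2(yA\tilde y^*)'\,\tilde y.\tag{4}$$

Let $\mathcal W$ be the Wiener algebra of functions $f(\rho)=f(\infty)+\int_{\mathbb R}k(t)e^{i\rho t}dt$ with $k\in L(\mathbb R)$. The functions with $f(\infty)=0$ form an ideal $\mathcal W_0$. It is also an ideal in the algebra $\mathcal M$ of Fourier transforms of finite measures. Put

$$\mathcal A_0=\{f\in\mathcal W:\ \rho(f-f(\infty))\in\mathcal W\},\qquad \mathcal A_1=\{f\in\mathcal A_0\cap C^1(\mathbb R\setminus\{0\}):\ \rho f'\in\mathcal W_0\}.$$

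Thus $f\in\mathcal A_p$ means that $k$ is absolutely continuous on both half-lines and $(1+|t|)^pk'\in L(\mathbb R)$. Both classes are algebras, and by Wiener's lemma they are closed under inversion of functions without zeros on $\mathbb R\cup\{\infty\}$. The same notation is used for matrix functions.

Inversion is also possible locally. Let $\chi$ be smooth and constant near infinity, and let a matrix $f\in\mathcal A_p$ be invertible on $\operatorname{supp}\chi\subset\mathbb R\cup\{\infty\}$. Then $\chi f^{-1}\in\mathcal A_p$. Indeed, on this support the inverse of $d=\det f$ is $\bar d/(|d|^2+\eta)$, where $\eta\ge0$ is a smooth cutoff that vanishes there and is positive at the zeros of $d$.

Put $\Omega_0=\Omega$ and $\Omega_1=\Omega\cup\{0\}$. Denote by $H_p$ the class of $m\times m$ matrix functions that are analytic for $\tau>0$, continuous in $\Omega_p$, tend to $I$ as $\rho\to\infty$ in $\Omega$, and have the following property on the real axis:

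- for $p=1$, they belong to $\mathcal A_1$;
- for $p=0$, they coincide outside each neighborhood of zero with some function from $\mathcal A_0$.

**Definition.** A *Jost factorization of class $p$* of $M(\lambda)$ is a collection $(a,b,a^*,b^*)$ such that $a$, $a^*$, $b/(i\rho-1)$, $b^*/(i\rho-1)$ belong to $H_p$ and

($i_1$) $M(\rho^2)=a(\rho)b(\rho)^{-1}=b^*(\rho)^{-1}a^*(\rho)$ as meromorphic functions for $\tau>0$;

($i_2$) $b^*(-\rho)a(\rho)-a^*(-\rho)b(\rho)=-2i\rho I$ for real $\rho\ne0$;

($i_3$) the matrices $E=\binom ab$ and $E^*=(b^*,\,-a^*)$ have rank $m$ in $\Omega_p$.

The zeros of $\det b$ in $\Omega$ may be infinite in number, multiple, and real.

**Lemma 1.** *If $Q\in\mathcal L_p(0,\infty)$, then $(e(0,\cdot),u,e^*(0,\cdot),u^*)$ is a Jost factorization of class $p$ of the Weyl matrix.*

*Proof.* Properties ($i_1$) and ($i_2$) follow from (3). Property ($i_3$) follows from the linear independence of the columns of $e$ and of the rows of $e^*$. Analyticity, continuity and the limits at infinity are standard.

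Put $n(x)=e^{-i\rho x}e(x,\rho)$ and $d_t=(e^{2i\rho t}-1)/(2i\rho)$. Then

$$n(x)=I+\int_x^\infty d_{t-x}Q(t)n(t)\,dt,\qquad u=i\rho I-hn(0)-\frac12\int_0^\infty(1+e^{2i\rho t})Q(t)n(t)\,dt.$$

For $p=0$, replace the factor $1/\rho$ in $d_t$ by a function from $\mathcal W_0$ equal to it for $|\rho|\ge\delta$. The iterations then converge, and $n(x)-I$ is bounded in $\mathcal W_0$. Hence $\rho(n(0)-I)$ and $u-i\rho I$ coincide with functions from $\mathcal W$ for $|\rho|\ge\delta$.

For $p=1$, we have $\|d_t\|_{\mathcal W}=t$, and $\rho\,\partial_\rho d_t=te^{2i\rho t}-d_t$ has norm $2t$ in $\mathcal M$. So the iterations converge together with the derivative $\rho\,\partial_\rho$, and both $n(x)-I$ and $\rho\,\partial_\rho n(x)$ are bounded in $\mathcal W_0$. Hence $\rho(n(0)-I)$ and $u-i\rho I$ belong to $\mathcal W$, and $(i\rho-1)^{-1}\rho\,\partial_\rho(u-i\rho I)\in\mathcal W_0$.

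These are the required inclusions. The starred functions are treated in the same way. ∎

For a problem $L$, the symbols $E$ and $E^*$ refer to this factorization.

Now let $M$ have a Jost factorization. For large $R$, the function $i\rho M-I$ is analytic in $\{\tau>0,\ |\rho|>R\}$ and vanishes at infinity. On the real part of the boundary it coincides with a function $\int ke^{i\rho t}dt$ from $\mathcal A_0$. By Cauchy's formula, it equals the Cauchy integral of this function over $\mathbb R$ plus the Cauchy integral of a compactly supported measure. Therefore, for large $\tau$,

$$i\rho M(\lambda)=I+\int_0^\infty\omega(t)e^{i\rho t}dt,\tag{5}$$

where $\omega$ is the sum of $k$ and an entire function of exponential type. In particular, $\omega$ is locally absolutely continuous on $[0,\infty)$.

Put $F(x,t)=\frac12\bigl(\omega(x+t)+\omega(|x-t|)\bigr)$. The role of condition (b) of [5] is played by the following condition.

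**(S)** *For every $x>0$, the equation*

$$y(t)+\int_0^xy(t')F(t',t)\,dt'=0,\quad0\le t\le x,\tag{6}$$

*has no nonzero continuous $m\times m$ solution.*

The next lemma is the Gelfand–Levitan theory [10, 15] in the form that we need.

**Lemma 2.** *Let $M$ have a Jost factorization.*

*(i) If $M$ is the Weyl matrix of $L$, then (S) holds and $M$ determines $L$.*

*(ii) If (S) holds, then there exist $h$ and a potential $Q$, locally integrable on $[0,\infty)$, such that for each $x\ge0$*

$$f(x,\rho):=\varphi(x,\lambda)a(\rho)+S(x,\lambda)b(\rho)=e^{i\rho x}(I+o(1)),\quad\rho\to\infty,\ \rho\in\Omega.\tag{7}$$

*For real $\rho$, the remainder is $O(1/\rho)$.*

*Proof.* (i) The transformation operators [1, 15] give

$$\varphi(x,\lambda)=\cos\rho x\,I+\int_0^xK(x,t)\cos\rho t\,dt$$

with continuous $K$. They also show that $i\rho S$ is the Fourier transform of an odd measure on $[-x,x]$. By (3) and (5), $i\rho\Phi$ is then the Fourier–Laplace transform of a measure on $[-x,\infty)$. This measure vanishes on $(-x,x)$, because $i\rho\Phi=O(e^{i\rho x})$ for large $\tau$. Taking its even part, we get

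$$K(x,t)+F(x,t)+\int_0^xK(x,t')F(t',t)\,dt'=0,\quad0\le t\le x.\tag{8}$$

For the integral operators in $L_2(0,X)$, this means that $(I+K)(I+F)-I$ is a Volterra operator with kernel supported in $t\ge x$. Hence $I+F$ is invertible. This gives (S), and (8) determines $K$, and so $L$.

(ii) Fix $X>0$. By the Fredholm alternative and continuity in $x$, equation (8) has a unique continuous solution. The inverse operators are bounded uniformly for $x\le X$, and this persists under small uniform perturbations of $\omega$.

First let $\omega$ be smooth. Put $Q=2\frac d{dx}K(x,x)$ and $h=K(0,0)$. Apply $\partial_x^2-\partial_t^2-Q(x)$ to (8) and integrate by parts, using $F_{xx}=F_{tt}$, $F_x(0,t)=0$ and $K_t(x,0)=0$. We find that $K_{xx}-K_{tt}-QK$ solves (6), so it vanishes. Thus $K$ is the transformation kernel for $(Q,h)$.

In general, approximate $\omega$ in $W_1^1(0,2X)$ by smooth functions $\omega_n$. Then $K_n\to K$ uniformly. The differentiated equation (8) shows that $\partial_t(K_n+F_n)$ and $\partial_x(K_n+F_n)$ also converge uniformly. Therefore $Q_n(x)+2\omega_n'(2x)$ converges uniformly, and $Q_n$ converges in $L(0,X)$ to some $Q$. So $K$ is again the transformation kernel for $(Q,h)$.

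Let $L_X$ be the problem with $Q$ replaced by zero for $x>X$. By (i), its function $\omega_X$ satisfies (8) with the same $K$ for $x\le X$. Put $d=\omega-\omega_X$. Taking $t=x$ in (8), we get $d(0)=0$ and $\|d(t)\|\le C\int_0^t\|d\|$, so $d=0$ on $[0,2X]$. Hence $i\rho(M-M_X)=O(\rho^{-1}e^{-2\tau X})$ for $\tau\ge C$.

Since $f=(\Phi_X+\varphi(M-M_X))b$ for $x\le X$, we obtain (7) for $\tau\ge C$. In the strip $0\le\tau\le C$, it follows directly from the asymptotics of $\varphi,S,a,b$. ∎

We will use almost analytic cutoffs, that is, smooth cutoffs $\chi$ with $\bar\partial\chi=O(\tau^2)$. To obtain one from an ordinary cutoff, pass smoothly, in a thin strip about the real axis, to the function $\sum_{\nu=0}^2\chi^{(\nu)}(\operatorname{Re}z)(i\tau)^\nu/\nu!$. This operation preserves partitions of unity and enlarges supports arbitrarily little.

The proof of the next lemma uses a flow generated by derivatives of products of solutions, a device familiar from [17, 13]. The solutions for nonreal $z$ are of the type introduced in [4].

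**Lemma 3.** *Let $\tilde Q$ be integrable, and let the $m\times m$ matrix $c(\rho)$ be analytic and invertible near zero. Then there exist a problem $\check L$ with integrable potential and a matrix $G(\lambda)$, analytic and invertible near zero, such that $\check E(\rho)=G(\rho^2)\tilde E(\rho)c(\rho)$ for small $\rho\in\Omega$.*

*Proof.* Conjugation of $\tilde Q$ and $\tilde h$ by $c(0)$ replaces $\tilde E$ by $\tilde Ec(0)$, up to a constant left factor. So we may assume $c(0)=I$. A change of $\tilde h$, or of $\tilde Q$ on a bounded interval, multiplies $\tilde E$ from the left by an invertible entire function of $\lambda$. So we may also assume that $\tilde h=0$ and that $\|\tilde Q\|_L$ is as small as we wish.

Take an almost analytic cutoff $\chi$, equal to one for $|z|\le\delta$ and supported in a disc where $c$ is analytic and invertible. For $\alpha\in[0,1]$, put

$$c_\alpha(z)=c(\alpha z),\qquad\theta_\alpha=c_\alpha^{-1}\partial_\alpha c_\alpha,\qquad A_\alpha=\frac i\pi\,\theta_\alpha\,\bar\partial\chi.$$

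For $\|q\|_L\le\delta/2$ and nonreal $z$ with $|z|\ge\delta$, define $n(x,z)$ by

$$n(x)=I-\int_x^\infty n'(t)\,dt,\qquad n'(x)=\begin{cases}-\int_x^\infty e^{2iz(t-x)}q(t)n(t)\,dt,&\tau>0,\\[2pt] \int_0^xe^{2iz(t-x)}q(t)n(t)\,dt,&\tau<0.\end{cases}$$

The kernel of the resulting integral equation for $n$ is bounded by $\|q(t)\|/|z|$. Hence $n$ exists, depends analytically on $q$, and satisfies

$$\|n\|\le2,\qquad\|n'\|\le2\|q\|_L,\qquad\|n'\|_L\le\|q\|_L/|\tau|.$$

Moreover, $n\to I$ and $n'\to0$ as $x\to\infty$. The function $y=e^{izx}n$ solves (1) with potential $q$ and $\lambda=z^2$. Define $y^*=e^{izx}n^*$ in the same way for the starred equation.

Consider the differential equation in $L(0,\infty)$

$$\partial_\alpha q=-2\frac d{dx}\iint y(x,z)A_\alpha(z)y^*(x,-z)\,d^2z,\qquad q|_{\alpha=0}=\tilde Q.$$

The exponential factors cancel, and $A_\alpha=O(\tau^2)$. So the right-hand side is analytic in $q$, and its norm is at most $C\|q\|_L$. For small $\tilde Q$, a solution $q_\alpha$ therefore exists on $[0,1]$.

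Let $e$ be the Jost solution for $q_\alpha$. For $|\rho|<\delta$ and $\operatorname{Im}\rho>0$, put

$$v(x,\rho)=\iint y(x,z)A_\alpha(z)\frac{\langle y^*(x,-z),e(x,\rho)\rangle}{z^2-\rho^2}\,d^2z.$$

By (4), $\partial_\alpha e-v$ solves (1) with potential $q_\alpha$. As $x\to\infty$, we have $e^{-i\rho x}\partial_\alpha e\to0$, while the Cauchy–Green formula gives

$$e^{-i\rho x}v\to-i\iint\frac{A_\alpha(z)}{z-\rho}\,d^2z=-\theta_\alpha(\rho).$$

Hence $\partial_\alpha e=v+e\,\theta_\alpha(\rho)$.

The matrices $v(0,\rho)$ and $v'(0,\rho)$ are linear combinations of $e(0,\rho)$ and $e'(0,\rho)$, with left coefficients analytic in $\lambda$ for $|\lambda|<\delta^2$. Thus, for the problem $L(q_\alpha,0)$,

$$\partial_\alpha E_\alpha=Z_\alpha(\lambda)E_\alpha+E_\alpha\theta_\alpha(\rho)$$

with analytic $Z_\alpha$. It follows that $E_\alpha=G_\alpha\tilde Ec_\alpha$, where $\partial_\alpha G_\alpha=Z_\alpha G_\alpha$ and $G_0=I$. Take $\alpha=1$ and pass to real $\rho$ by continuity. ∎

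## 3. Necessary and sufficient conditions

**Theorem 1.** *A matrix function $M(\lambda)$ is the Weyl matrix of a problem $L(Q,h)$ with integrable $Q$ if and only if the following conditions hold.*

1. *$M$ has a Jost factorization $(a,b,a^*,b^*)$ of class $0$.*
2. *Condition (S) holds.*
3. *There exist a model problem $\tilde L$ with integrable potential and matrices $G(\lambda)$ and $c(\rho)$ of orders $2m$ and $m$, analytic and invertible near zero, such that*

$$E(\rho)=G(\rho^2)\tilde E(\rho)c(\rho)\quad\text{for all small }\rho\in\Omega.\tag{9}$$

**Theorem 2.** *A matrix function $M(\lambda)$ is the Weyl matrix of a problem $L(Q,h)$ with $\int_0^\infty(1+x)\|Q(x)\|\,dx<\infty$ if and only if it has a Jost factorization of class $1$ and satisfies (S).*

Condition 3 holds, for example, if $M-\tilde M$ is analytic at $\lambda=0$ and $\tilde u^{-1}b$ is analytic and invertible at $\rho=0$. One then takes

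$$G=\begin{pmatrix}I&M-\tilde M\\0&I\end{pmatrix}.$$

Condition 3 is unaffected by changes of $\tilde Q$ on a bounded interval. So the model need not reflect the local singularities of $Q$.

The proof uses an equation of Marchenko type, derived by contour integration as in the method of spectral mappings [8, 9]. As in [21, 7], we avoid dividing by the Jost matrix where it is singular; here this is done by a partition of unity. Near infinity we find the potential from a nonlinear trace formula, an idea that goes back to [6].

*Proof of Theorems 1 and 2.* Necessity follows from Lemmas 1 and 2, with $\tilde L=L$ in Condition 3.

We prove sufficiency for both theorems at once. For Theorem 1, put $p=0$; by Lemma 3 we may assume that $c=I$ in (9). For Theorem 2, put $p=1$, $\tilde Q=0$ and $\tilde h=0$. Condition (S) is used only in Step 5.

**Step 1. Regular data.** By ($i_1$) and ($i_2$),

$$E^*(z)E(z)=0\quad(z\in\Omega_p),\qquad E^*(z)E(-z)=2izI\quad(z\in\mathbb R\setminus\{0\}),\tag{10}$$

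and the same holds for the model. Consider the following system for a $2m\times2m$ matrix $P$:

$$P\tilde E(z)=E(z),\qquad E^*(z)P=\tilde E^*(z).\tag{11}$$

By ($i_3$), $\ker E^*=\operatorname{ran}E$, and likewise for the model. Hence the solutions of the homogeneous system are exactly the matrices $EX\tilde E^*$, and $X$ is unique. For real $z\ne0$, system (11) has the even solution

$$P_e(z)=\frac1{2iz}\bigl(E(-z)\tilde E^*(z)-E(z)\tilde E^*(-z)\bigr).$$

Near every point of $\Omega_p\cup\{\infty\}$ there is an analytic solution. Indeed, choose constant matrices $C$ and $\tilde C$ for which $E^*C$ and $\tilde C\tilde E$ are invertible $m\times m$ matrices near that point, and put

$$P_j=E\Lambda_j+R_j\tilde E^*,\qquad\Lambda_j=(\tilde C\tilde E)^{-1}\tilde C,\quad R_j=C(E^*C)^{-1}.$$

At infinity we take $C=\binom I0$ and $\tilde C=(0,I)$.

For $p=0$, we take $P_0=G(z^2)$ near zero. The matrix $(\tilde E(z),\tilde E(-z))$ is invertible for real $z\ne0$, so (9) gives $P_0=P_e$ for small real $z$. Thus $P_0$ satisfies the second equation in (11) for these $z$, and by analyticity in a half-disc.

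Put $P=\sum\chi_jP_j$, where $\{\chi_j\}$ is a finite almost analytic partition of unity on the compactified closed upper half-plane. We arrange that only one term is present near zero and only one near infinity. Then $P$ solves (11), and $\bar\partial P$ solves the homogeneous system. Define $s$ and $w$ by

$$P=P_e+\frac1{2iz}\,Es\tilde E^*\quad(z\in\mathbb R),\qquad\bar\partial P=\frac\pi{2z}\,Ew\tilde E^*\quad(\tau>0).\tag{12}$$

The function $w$ has compact support in $\Omega$, and $w=O(\tau^2)$.

Multiply the first relation in (12) by $E^*(-z)$ from the left and by $\tilde E(-z)$ from the right. We obtain $s=\sum\chi_js_j$, where

$$s_j(z)=\Lambda_j(z)\tilde E(-z)-E^*(-z)R_j(z),$$

except that $s_0=0$ when $p=0$. Near infinity,

$$s=\tilde u(z)^{-1}\tilde u(-z)-b^*(-z)b^*(z)^{-1}\to0.$$

By local inversion, $s\in\mathcal A_p\cap\mathcal W_0$. For $p=0$, it vanishes near zero.

For matrix functions $y(z)$ and $y^*(z)$, put

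$$[y,y^*]=\frac1{2\pi}\int_{\mathbb R}y(z)s(z)y^*(z)\,dz+\iint_{\tau>0}y(z)w(z)y^*(z)\,d^2z.\tag{13}$$

Since $s=O(1/z)$, the first integral may fail to converge absolutely. We define it as the limit of the integrals with an extra factor $\eta(z/n)$, where $\eta\in C_0^\infty$ equals one near zero. We need this only for integrands of the form $s(z)e^{izt}+O(z^{-2})$ with $t>0$. The Fourier transform of $s$ is bounded and uniformly continuous for $t>0$, so the limit exists uniformly for $t$ bounded away from zero. The variable $z$ will be omitted inside the brackets.

**Step 2. The linear equation.** Fix $x>0$. Let $Y(\lambda)=(Y_1,Y_2)$ be an entire $m\times2m$ matrix function, and put $y(z)=Y(z^2)E(z)$. Suppose that, for $\kappa=0$ or $\kappa=1$,

$$Y_1(z^2)=\kappa\cos zx\,I+o(e^{\tau x}),\qquad y(z)=\kappa e^{izx}I+o(e^{-\tau x}),\quad z\to\infty,\ z\in\Omega.\tag{14}$$

We claim that, for large $\operatorname{Im}\rho$,

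$$y(\rho)=\kappa\,\tilde e(x,\rho)-[y,D(x,\cdot,\rho)],\tag{15}$$

where

$$D(x,z,\rho)=\frac{\langle\tilde e^*(x,z),\tilde e(x,\rho)\rangle}{z^2-\rho^2}=\int_x^\infty\tilde e^*(t,z)\tilde e(t,\rho)\,dt.$$

Put $T(t,\lambda)=\binom{\tilde S^*(t,\lambda)}{-\tilde\varphi^*(t,\lambda)}$. Then $\tilde E^*(z)T(t,z^2)=\tilde e^*(t,z)$ and $\langle T(t,\rho^2),\tilde e(t,\rho)\rangle=\tilde E(\rho)$. Define

$$N(t,z)=Y(z^2)P(z)T(t,z^2),\qquad\Theta(z)=\frac{2z}{z^2-\rho^2}\,\langle N(t,z),\tilde e(t,\rho)\rangle\big|_{t=x}.$$

The function $\Theta$ is continuous in the closed upper half-plane, including zero, except for a pole at $z=\rho$. By (11), the residue there is $y(\rho)$. By (12), $\bar\partial\Theta=\pi\,ywD$ away from the pole. On the real axis, $\Theta$ is the sum of $-i\,ysD$ and an odd function.

For large $z$,

$$N(t,z)=-y(z)\tilde u(z)^{-1}\tilde\varphi^*(t,z^2)+Y_1(z^2)b^*(z)^{-1}\tilde e^*(t,z).$$

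By (14), at $t=x$ we have $N=O(1/z)$ and

$$N_t=\kappa e^{izx}(\cos zx-i\sin zx)I+o(1)=\kappa I+o(1).$$

So the integral of $\Theta$ over a large semicircle tends to $2\pi i\kappa\,\tilde e(x,\rho)$. The Cauchy–Green formula in the half-disc now gives

$$-i\int_{\mathbb R}ysD\,dz+2\pi i\kappa\,\tilde e(x,\rho)=2\pi i\,y(\rho)+2\pi i\iint ywD\,d^2z,$$

which is (15).

**Step 3. Estimates.** We claim that there is a nonincreasing function $\varepsilon(x)\to0$ with the following property. Let $x>0$ and $\|q-\tilde Q\|_{\mathcal L_p(x,\infty)}\le1$, and let $e_q$ be the Jost solution for $q$. Then

$$\sup_{t'\ge x}\int_x^\infty\bigl\|[e_q(t'),\tilde e^*(t)]\bigr\|\,dt\le\varepsilon(x),\tag{16}$$

$$\Bigl\|\frac d{dt}[e_q(t),\tilde e^*(t)]\Bigr\|_{\mathcal L_p(x,\infty)}\le\varepsilon(x).\tag{17}$$

The function differentiated in (17) is locally absolutely continuous, and its derivative depends analytically on $q$.

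*Case $p=0$.* Put $g_k(t)=[z^{-k}e^{izt},I]$ for $t>0$. On the support of $s$, the function $1/z$ coincides with an element of $\mathcal W_0$. Since $s\in\mathcal A_0$ and $w=O(\tau^2)$, we get

$$\int_0^\infty(\|g_k\|+\|g_k'\|)\,dt\le C^{k+1}.$$

By dominated convergence,

$$\varepsilon(x):=\sum_{k\ge0}\frac{(2\|\tilde Q\|_L+1)^k}{k!}\int_{2x}^\infty(\|g_k\|+\|g_k'\|)\,dt\to0.$$

Expand the Jost solution:

$$e_q(t_0,z)=\sum_{k\ge0}\ \int\limits_{t_0<t_1<\dots<t_k}e^{izt_k}\prod_{j=1}^k\frac{\sin z(t_j-t_{j-1})}z\;q(t_1)\cdots q(t_k)\,dt_1\cdots dt_k.$$

The scalar kernel is the arithmetic mean of $2^k$ terms $\zeta z^{-k}e^{iz\xi}$, where $|\zeta|=1$ and

$$\xi=t_k+\sum_{j=1}^k\pm(t_j-t_{j-1})\ge t_0.$$

Each $\xi$ is an affine function of $t_0$ with slope $\pm1$. Expand $\tilde e^*$ similarly, with variables $\tilde t_1,\dots,\tilde t_l$ and phases $\tilde\xi$.

The $(k,l)$ term of $[e_q(t'),\tilde e^*(t)]$ is an integral of a mean of the functions $\zeta\tilde\zeta\,g_{k+l}(\xi+\tilde\xi)$. This mean is multiplied by $k$ values of $q$ from the left and by $l$ values of $\tilde Q$ from the right. Here $\xi+\tilde\xi\ge2x$. Integrating first in $t$, with the other variables fixed, we bound the contribution of this term to (16) by

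$$\frac{\|q\|_L^k\,\|\tilde Q\|_L^l}{k!\,l!}\int_{2x}^\infty\|g_{k+l}\|\,dt.$$

For (17), put $t'=t$. Because of the first sine factors, the mean vanishes at $t=t_1$ and at $t=\tilde t_1$. So differentiation in $t$ produces no boundary terms. Each $\xi+\tilde\xi$ is affine in $t$, so the variation of $g_{k+l}(\xi+\tilde\xi)$ in $t$ is at most $\int_{2x}^\infty\|g_{k+l}'\|\,dt$. We obtain the same bound with $g_{k+l}'$ in place of $g_{k+l}$. Summation over $k$ and $l$ gives (16) and (17).

*Case $p=1$.* Now $\tilde e^*(t,z)=e^{izt}I$. Put $g(t)=[e^{izt},I]$ and $\gamma(t)=\int_t^\infty\|g'\|$. Since $s\in\mathcal A_1$ and $w=O(\tau^2)$, both $(1+t)g'$ and $\gamma$ are integrable on $(0,\infty)$, and $\|g\|\le\gamma$.

The function $n_q(t',z)=e^{-izt'}e_q(t',z)$ is the Fourier transform of a measure on $[0,\infty)$ of total variation at most $\exp\int t\|q(t)\|\,dt\le3$. Hence

$$\|[n_q(t'),e^{izt}]\|\le3\gamma(t),$$

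and the left-hand side of (16) is at most $3\int_{2x}^\infty\gamma$.

The integral equation for $e_q$ can be written as

$$e^{izt}e_q(t,z)=e^{2izt}I+\int_t^\infty q(t')n_q(t',z)\int_t^{t'}e^{2izr}\,dr\,dt'.$$

It gives

$$\frac d{dt}[e_q(t),e^{izt}]=2g'(2t)-\int_t^\infty q(t')\,[n_q(t'),e^{2izt}]\,dt'.$$

The norm of this function in $\mathcal L_1(x,\infty)$ is at most

$$2\int_x^\infty(1+t)\|g'(2t)\|\,dt+3\int_x^\infty\gamma(2t)\,dt,$$

which tends to zero.

In both cases the derivative is a norm convergent series of multilinear expressions in $q$, so it is analytic in $q$. Fix $x_0>0$ with $\varepsilon(x_0)<1/4$.

**Step 4. Uniqueness for the linear equation.** Let $x\ge x_0$. Let $y$ be analytic for $\tau>0$ and continuous in $\Omega_p$. Suppose that $y=O(1/z)$ on the real axis, that $ys\in\mathcal W_0$, and that (15) holds with $\kappa=0$. We claim that $y=0$.

Put $k(t)=[y,\tilde e^*(t)]$. The argument for (16), with $ys$ and $yw$ in place of $s$ and $w$, shows that $k\in L(x,\infty)$. By Fubini's theorem, (15) reads

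$$y(\rho)=-\int_x^\infty k(t')\tilde e(t',\rho)\,dt'.$$

By analyticity and continuity, this holds throughout $\Omega_p$. Substituting it into the definition of $k$, we get

$$k(t)=-\int_x^\infty k(t')\,[\tilde e(t'),\tilde e^*(t)]\,dt'.$$

The interchange of integrals is justified by the uniform convergence noted after (13). Now (16) with $q=\tilde Q$ gives $\|k\|_L\le\frac14\|k\|_L$. Hence $k=0$ and $y=0$.

**Step 5. Integrability of the potential.** Consider the equation

$$q(x)=\tilde Q(x)+2\frac d{dx}[e_q(x),\tilde e^*(x)],\quad x>x_0.\tag{18}$$

By (17) and the Cauchy estimate for analytic maps, the right-hand side is a contraction of the ball $\|q-\tilde Q\|_{\mathcal L_p(x_0,\infty)}\le1/2$ into itself. Let $q$ be its fixed point, and let $\ell_q$ be the corresponding differential expression. For large $\operatorname{Im}\rho$, put

$$\psi(x)=\tilde e(x,\rho)-[e_q(x),D(x,\cdot,\rho)].$$

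Integrate (4) as in (13), first with the cutoff $\eta(z/n)$, and pass to the limit in the sense of distributions. By (18),

$$(\ell_q-\lambda)\psi=(q-\tilde Q)\tilde e-2\Bigl(\frac d{dx}[e_q,\tilde e^*]\Bigr)\tilde e=0.$$

Moreover,

$$[e_q(x),D(x,\cdot,\rho)]=\int_x^\infty[e_q(x),\tilde e^*(t)]\,\tilde e(t,\rho)\,dt,$$

which is $o(e^{i\rho x})$ as $x\to\infty$ by (16). Hence $\psi=e_q(\cdot,\rho)$. In other words, $e_q(x,\cdot)$ satisfies (15) with $\kappa=1$ for every $x\ge x_0$.

Now let $Q$, $h$ and $f$ be given by Lemma 2(ii). Step 2 with $Y=(\varphi(x,\lambda),S(x,\lambda))$ shows that $f(x,\cdot)$ satisfies the same equation.

The difference $y=f(x,\cdot)-e_q(x,\cdot)$ is $O(1/z)$ on the real axis. On the support of $s$, both of its terms coincide with functions from $\mathcal M$. For $e_q$ this was shown in the proof of Lemma 1. For $f$ it holds because $\varphi$, $S$ and $zS$ belong to $\mathcal M$. Thus $ys\in\mathcal W_0$, and Step 4 gives

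$$f(x,\rho)=e_q(x,\rho),\quad x\ge x_0.$$

Consequently, $Q=q$ almost everywhere on $(x_0,\infty)$, so $Q\in\mathcal L_p(0,\infty)$ and $f$ is the Jost solution of $L(Q,h)$. Since $f(0,\rho)=a(\rho)$ and $U(f)=b(\rho)$, the Weyl matrix of this problem is $ab^{-1}=M$. ∎

**Corollary 1.** *Suppose that Conditions 1 and 3 of Theorem 1 hold, or that $M$ has a Jost factorization of class $1$. Then (6) has only the zero solution for $x\ge x_0$. Thus (S) needs to be checked only on a bounded interval.*

*Proof.* A solution $y_0$ of (6) is continuously differentiable. Put $Y_1=\int_0^xy_0(t)\cos\rho t\,dt$. By (5),

$$i\rho Y_1M=\int_{-x}^\infty g(t)e^{i\rho t}dt,$$

where $g$ has locally bounded variation and at most exponential growth. By (6), $g$ is odd on $(-x,x)$. Hence $Y_2=-(i\rho)^{-1}\int_{-x}^xg(t)e^{i\rho t}dt$ is entire in $\lambda$.

We have $Y_1=O(\rho^{-1}e^{\tau x})$ and $Y_2=O(\rho^{-2}e^{\tau x})$. For $\tau\ge C$,

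$$YE=(Y_1M+Y_2)b=O(\rho^{-1}e^{-\tau x}),$$

and in the remaining strip this estimate follows from the bounds for $Y_1$ and $Y_2$. Also $Y_1,Y_2,\rho Y_2\in\mathcal M$. So Steps 2 and 4 apply with $\kappa=0$ and give $YE=0$.

By (10), the matrix $(E(z),E(-z))$ is invertible for real $z\ne0$. Hence $Y=0$ and $y_0=0$. ∎

## 4. Self-adjoint case

Let $Q=Q^\dagger$ and $h=h^\dagger$. Then $-M$ is a matrix Herglotz function of order $O(1/\rho)$ at infinity. Therefore

$$M(\lambda)=\int_{\mathbb R}\frac{d\sigma(\mu)}{\lambda-\mu},\tag{19}$$

where $\sigma\ge0$ is the *spectral measure* and $(1+|\mu|)^{-1}$ is $\sigma$-integrable.

**Lemma 4.** *Let $M$ have the form (19) with $\sigma\ge0$, and let it have a Jost factorization. Then (S) holds, and a problem with Weyl matrix $M$ is self-adjoint.*

*Proof.* The matrix $b$ is invertible for large $|\rho|$, and $i\rho M=I+O(1/\rho)$ on the real axis. So the support of $\sigma$ is bounded below, and for large $\mu$ its density is $(\pi\sqrt\mu)^{-1}(I+O(\mu^{-1/2}))$.

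Put $d\sigma_0=(\pi\sqrt\mu)^{-1}I\,d\mu$ for $\mu>0$. Comparing (5) with (19), we get

$$\omega(t)=\int\cos\sqrt\mu\,t\;d(\sigma-\sigma_0)(\mu),$$

where the tail is an $L_2$ cosine transform. Multiply (6) by $y(t)^\dagger$ and integrate. Plancherel's theorem gives

$$\int\hat y\,d\sigma\,\hat y^\dagger=0,\qquad\hat y(\mu)=\int_0^xy(t)\cos\sqrt\mu\,t\,dt.$$

Thus the entire function $\hat y$ vanishes for large $\mu$, and $y=0$.

Finally, the problem $L(Q^\dagger,h^\dagger)$ has Weyl matrix $M(\bar\lambda)^\dagger=M(\lambda)$. By Lemma 2(i), it coincides with $L(Q,h)$. ∎

Theorem 2 and Lemma 4 remove the a posteriori condition from [5, Theorem 4].

**Corollary 2.** *A measure $\sigma\ge0$ is the spectral measure of a self-adjoint problem with $Q\in\mathcal L_1(0,\infty)$ if and only if the integral (19) converges and has a Jost factorization of class $1$.*

Without the first moment, the conditions can be stated directly in terms of $\sigma$.

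**Theorem 3.** *A nonnegative $m\times m$ matrix measure $\sigma$ is the spectral measure of a self-adjoint problem with integrable potential if and only if the following conditions hold.*

1. *On $(-\infty,-\delta]$, for each $\delta>0$, the measure consists of finitely many atoms.*
2. *On $(0,\infty)$ it has a density $V(\lambda)>0$. Outside each neighborhood of zero, $\pi|\rho|V(\rho^2)$ coincides with a function from $\mathcal A_0$ equal to $I$ at infinity.*
3. *In some neighborhood of zero, $\sigma$ coincides with the spectral measure $\tilde\sigma$ of a self-adjoint model problem with integrable potential.*

*Proof.* For a self-adjoint problem, $e^*(x,\rho)=e(x,-\bar\rho)^\dagger$. So (3) implies that $u$ is invertible for real $\rho\ne0$ and that

$$V(\rho^2)=\frac{|\rho|}\pi\bigl(u(\rho)u(\rho)^\dagger\bigr)^{-1}.\tag{20}$$

The negative eigenvalues correspond to zeros of $\det u$, which can accumulate only at zero. Necessity now follows from Lemma 1.

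For sufficiency, define $M$ by (19). We construct a Jost factorization satisfying (9).

**Step 1.** The function $\pi|\rho|(V-\tilde V)(\rho^2)$ is even, belongs to $\mathcal A_0$, and vanishes at infinity. Write it as $\int_{\mathbb R}k(|t|)e^{i\rho t}dt$. Then

$$M-\tilde M=\frac2{i\rho}\int_0^\infty k(t)e^{i\rho t}dt+R(\lambda),\tag{21}$$

where $R$ is rational, vanishes at infinity, and has simple negative poles $\lambda_j=\rho_j^2$, $\operatorname{Im}\rho_j>0$. By Condition 3, $M-\tilde M$ is analytic at $\lambda=0$.

Put

$$H(\rho)=\frac{|\rho|}\pi\,\tilde u(\rho)^{-1}V(\rho^2)^{-1}\bigl(\tilde u(\rho)^\dagger\bigr)^{-1}.$$

By (20) for the model, $H=I$ near zero. Also $H\in\mathcal A_0$, $H>0$ and $H(\infty)=I$.

By the Gohberg–Krein theorem [11], a matrix function from $\mathcal W$ that is positive definite on $\mathbb R$ and equals $I$ at infinity has the form $c_0c_0^\dagger$, where $c_0^{\pm1}-I$ are Fourier transforms of integrable functions supported in $[0,\infty)$. Apply this to $H$.

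The function $c_0-I$ is obtained from $(H-I)(c_0^\dagger)^{-1}\in\mathcal A_0$ by restricting its Fourier density to $t>0$. Hence $c_0\in\mathcal A_0$. For small real $\rho$, we have $c_0=(c_0^\dagger)^{-1}$. By reflection, $c_0$ is analytic and invertible near zero.

**Step 2.** We correct $\tilde uc_0$ at each point $\rho_j$ by right factors $\beta^{\pm1}$, where

$$\beta(\rho)=I-\Pi+\frac{\rho-\rho_j}{\rho+\rho_j}\,\Pi$$

and $\Pi$ is an orthogonal projection. These factors are unitary on $\mathbb R$, equal $I$ at infinity, and are analytic and invertible except at $\pm\rho_j$.

Denote the current matrix by $b_0$. If $b_0(\rho_j)$ is singular, multiply $b_0$ by $\beta^{-1}$, with $\Pi$ projecting onto $\ker b_0(\rho_j)$. This preserves analyticity and lowers the order of the zero of $\det b_0$. After finitely many steps, $b_0(\rho_j)$ is invertible.

Next multiply by $\beta$, with $\Pi$ projecting onto $(\ker\alpha_jb_0(\rho_j))^\perp$, where $\alpha_j=\sigma(\{\lambda_j\})$. Then $Mb_0\beta$ is analytic at $\rho_j$. The kernel of $b_0\beta$ at $\rho_j$ is $\operatorname{ran}\Pi$, and on it $Mb_0\beta$ acts as the injective map $(2\rho_j)^{-2}\alpha_jb_0(\rho_j)$.

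Treating all the points $\rho_j$ in turn, we obtain $b=\tilde uc$. Put $a=Mb$. Then

$$E=\begin{pmatrix}I&M-\tilde M\\0&I\end{pmatrix}\tilde E\,c,\qquad bb^\dagger=\frac{|\rho|}\pi V^{-1}\ \text{ on }\mathbb R\setminus\{0\}.$$

The first formula gives (9). It also shows that $E$ has rank $m$ away from the points $\rho_j$, and at those points this was just checked. With (21), it shows that $a$ and $b/(i\rho-1)$ belong to $H_0$.

Put $a^*(\rho)=a(-\bar\rho)^\dagger$ and $b^*(\rho)=b(-\bar\rho)^\dagger$. Then ($i_1$) and ($i_3$) hold. For real $\rho\ne0$,

$$b^\dagger a-a^\dagger b=b^\dagger(M-M^\dagger)b=-2\pi i\,(\operatorname{sgn}\rho)\,b^\dagger Vb=-2i\rho I,$$

which is ($i_2$). Lemma 4 and Theorem 1 complete the proof. ∎

## 5. Perturbation of the discrete spectrum

In this section $m=1$. For finite perturbations away from the continuous spectrum, the integrability condition of [5, Theorem 5] is superfluous.

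**Corollary 3.** *Let $\tilde M$ be the Weyl function of a problem with complex integrable potential. Let $R(\lambda)$ be rational, with $R(\infty)=0$ and no poles on $[0,\infty)$. Then $M=\tilde M+R$ is the Weyl function of a problem with integrable potential if and only if it satisfies (S).*

*Proof.* Let $\lambda_j=\rho_j^2$, $\operatorname{Im}\rho_j>0$, be the poles of $R$. Put

$$c=\prod_j\Bigl(\frac{\rho-\rho_j}{\rho+\rho_j}\Bigr)^{n_j},\qquad b=b^*=\tilde uc,\qquad a=a^*=Mb.$$

Choose the integers $n_j$ so that the order of the zero of $b$ at $\rho_j$ equals the order of the pole of $M$ at $\lambda_j$; this order may be zero. Since $c(\rho)c(-\rho)=1$, we obtain a Jost factorization of class $0$. It satisfies (9), so Theorem 1 applies. ∎

**Example 1.** Let $M=(i\rho)^{-1}-(\lambda+1)^{-1}$. The functions $b=b^*=i\rho\,\frac{\rho-i}{\rho+i}$ and $a=a^*=Mb$ form a Jost factorization of class $1$ satisfying (9). Here $F(x,t)=-\cosh x\cosh t$, and (6) has the solution $\cosh t$ when $\int_0^x\cosh^2t\,dt=1$. So (S) cannot be omitted from Theorems 1 and 2.

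**Example 2.** Let $\{\alpha_j\}$ be a summable sequence of positive numbers, and put

$$M=\frac1{i\rho}+\sum_{j\ge1}\frac{\alpha_j}{\lambda+j^{-2}},\qquad b=b^*=i\rho\prod_{j\ge1}\frac{\rho-i/j}{\rho+i/j}\exp\frac{2i}{j\rho},\qquad a=a^*=Mb.$$

This is a Jost factorization of class $0$, and (S) holds by Lemma 4. The corresponding measure satisfies Conditions 1 and 2 of Theorem 3.

For a real integrable potential, however, the negative eigenvalues satisfy $\sum|\lambda_j|^{1/2}<\infty$. This is Weidl's inequality [19], which passes to the half-line by even extension and interlacing. Here $\sum|\lambda_j|^{1/2}=\sum1/j=\infty$, so $M$ is not the Weyl function of an integrable potential.

Thus Condition 3 cannot be omitted from Theorems 1 and 3. Since the $\alpha_j$ may decrease arbitrarily fast, it also cannot be replaced by a positive bound, however small, on the mass of $\sigma-\tilde\sigma$ near zero.
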